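# Nonlinear stability and long-time behavior of solitary waves of rarefaction for a hydrodynamic-type system with spatial nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the balance equations for mass and momentum closed by a spatially nonlocal equation of state. Until now the solitary waves of rarefaction of this quasilinear system have been analyzed by spectral and numerical methods. We settle their nonlinear stability in the energy space, for every exponent $\nu>-1$ and every admissible velocity. A wave is orbitally stable if and only if the momentum strictly decreases with the velocity near that wave. Every such wave is also asymptotically stable, whatever its amplitude. For $\nu=0$ this covers all the waves. The results hold in a class of measure-valued solutions which exist globally for all data of finite energy and coincide with a classical solution as long as the latter exists.

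## 1. Introduction

The subject of this paper is the long-time behavior of solitary traveling waves (TW) in a model of structured media. A slightly disturbed soliton of the Korteweg–de Vries equation sheds the disturbance and settles down to a nearby soliton. This property, called asymptotic stability, does not require integrability [4, 5]. It has been proved in the energy space for dark solitons of the Gross–Pitaevskii equation [6] and for solitary waves of the good Boussinesq equation [7, 8]. All these equations are semilinear. For the quasilinear Euler–Poisson system, a conditional result is obtained in [9].

We consider the quasilinear system

$$
u_t+\frac1{\nu+2}\,\partial_x(\beta+\gamma\partial_x^2)\rho^{\nu+2}=0,\qquad \rho_t+\rho^2u_x=0, \tag{1}
$$

where $u$ is the velocity, $\rho$ the density, $x$ the mass coordinate, $\beta>0$ and $\nu>-1$. Vladimirov, Mączka, Sergyeyev and Skurativskyi [1] showed that its waves of compression ($\gamma>0$) are unstable. For the waves of rarefaction ($\gamma<0$) with $\nu=0$ they gave numerical evidence of spectral stability, and they listed stronger stability and attraction among the open problems. Vladimirov and Skurativskyi [2] then found a Hamiltonian form of (1), proved that there is at most one unstable eigenvalue, and gave sufficient conditions for spectral stability. A refined model is treated in [3]. We know of no earlier nonlinear stability theorem for (1).

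Our aim is to classify all the waves of rarefaction according to their nonlinear stability. We prove that a solution which stays near any such wave converges to a wave of the same family (Theorem 5). From this we deduce that each wave is either both orbitally and asymptotically stable, or unstable, and we give an exact criterion which includes the degenerate velocities (Theorem 6). No spectral hypothesis is made, and the perturbations need not be smooth or localized.

Several tools are borrowed. The energy–momentum method is that of [10], and instability at degenerate points is known for other equations [14]. Virial identities for the dual linear problem go back to [11, 5], and our matrix multiplier is modeled on [6]. Convergence without assuming stability appears in [5]. Large-scale virial estimates, and their combination with linear smoothing, are used in [12, 8, 9]. The exponential weight in section 5 is of the type introduced in [13]. The relative energy method for measure-valued solutions follows [15, 16].

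Two ingredients are specific to (1). The dual virial form is nonnegative for waves of every amplitude, because a certain power series has positive coefficients. In addition, an equipartition law controls the regions of very small and very large density, which the energy does not exclude.

The material is arranged in the following way. Section 2 introduces the class of solutions, and section 3 describes the waves and their momentum. Section 4 treats the linearized problem on the imaginary axis. The main theorems are proved in section 5 and discussed in section 6. The two appendices deal with the Cauchy problem.

## 2. The model system and its generalized solutions

Let $\gamma<0$ and let $R_1>0$ be the density at infinity. Rescaling the variables, we may assume $\beta=-\gamma=R_1=1$. Velocities are then measured in units of $(\beta R_1^{\nu+3})^{1/2}$. Put

$$
n=\nu+2>1,\qquad A=1-\partial_x^2,\qquad \|f\|_j=\|A^{j/2}f\|_{L^2}.
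$$

As in [2], the substitution $\eta=1/\rho-1$, $u=Aw$ turns (1) into

$$
\eta_t=Aw_x,\qquad w_t=\sigma(\eta)_x,\qquad \sigma(\eta)=\frac{1-(1+\eta)^{-n}}n . \tag{2}
$$

Let $W(\eta)=\int_0^\eta\sigma$ and $G(\eta)=\eta\sigma(\eta)-W(\eta)$. Both are nonnegative, $W\ge c\min(\eta^2,|\eta|)$, and $W\to\infty$ as $\eta\to-1$. The energy and the momentum are

$$
E[\eta,w]=\int W(\eta)\,dx+\tfrac12\|w\|_1^2,\qquad P[\eta,w]=-\int\eta w\,dx .
$$

By a *classical solution* we mean a solution in $C([0,T];H^3\times H^4)$ with $\inf\eta>-1$.

The energy gives no pointwise bound on $\rho$, so we allow oscillations and concentrations. Let $\eta_0>-1$ and $w_0$ be functions with finite energy $E_0$, and let $P_0$ be their momentum.

A *generalized solution* with these data consists of $\eta\in C([0,\infty);H^{-1})$, $w\in L^\infty(0,\infty;H^1)$ and Radon measures $\bar\sigma,\bar W,\bar G,\kappa$ on $[0,\infty)\times\mathbb R$. We require that $\eta$ is also a Radon measure, that $\kappa\ge0$, that $\bar G$ is finite on each strip $[0,T]\times\mathbb R$, and that the following hold.

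**(a)** If $c_3,c_4\ge0$ and $c_0+c_1y+c_2\sigma(y)+c_3W(y)+c_4G(y)\ge0$ for all $y>-1$, then $c_0+c_1\eta+c_2\bar\sigma+c_3\bar W+c_4\bar G\ge0$.

**(b)** In the sense of distributions, with initial values computed from the data,

$$
\begin{aligned}
&\eta_t=Aw_x,\qquad w_t=\bar\sigma_x,\\
&(\eta w)_t=\big(\bar G+\tfrac12w^2+\tfrac32(w_x^2+\kappa)-\tfrac12(w^2)_{xx}\big)_x,\\
&(\eta A^{-1}w_x)_t=(A^{-1}w_x)\,Aw_x+\kappa+\eta A^{-1}\bar\sigma-\bar W-\bar G .
\end{aligned}\tag{3}
$$

Here $\eta A^{-1}\bar\sigma$ acts on a test function $\varphi$ as $\int A^{-1}(\varphi\eta)\,d\bar\sigma$.

**(c)** For each time interval $I$, the mass of $\bar W+\frac12(w^2+w_x^2+\kappa)$ in $I\times\mathbb R$ is at most $E_0|I|$.

Direct differentiation shows that a classical solution satisfies these conditions with $\kappa=0$ and the bars omitted. The last two lines of (3) are the local momentum law and the equipartition law. By (c), $\bar W$ and $\kappa$ have time slices for a.e. $t$. Since $w_t=\bar\sigma_x$, we may and do take $w$ weakly right-continuous in $H^1$. The appendices prove the following.

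**Theorem 1.** *For all data of finite energy there is a generalized solution defined for all $t\ge0$. If a classical solution with the same data exists on $[0,T]$, every generalized solution coincides with it for $t<T$.*

We shall compare a generalized solution with a reference state $(\tilde\eta,\tilde w)$. This is either a classical solution, or a pair which is Lipschitz in $t$ and smooth and exponentially decaying in $x$. In both cases $\tilde\eta$ ranges over a compact subset of $(-1,\infty)$. Put $\tilde\sigma=\sigma(\tilde\eta)$, $k=(1+\tilde\eta)^{-n-1}$, and

$$
\begin{gathered}
\xi=\eta-\tilde\eta,\qquad v=w-\tilde w,\qquad r=A^{-1}v_x,\qquad \tau=\bar\sigma-\tilde\sigma,\qquad N=\tau-k\xi,\\
\mathcal W=\bar W-W(\tilde\eta)-\tilde\sigma\xi,\qquad \mathcal G=\bar G-G(\tilde\eta)-\tilde\eta\tau,\qquad \mathcal K=v_x^2+\kappa,\\
\mathcal E(t)=\int\big(\mathcal W+\tfrac12v^2+\tfrac12\mathcal K\big),\qquad D=\mathcal W+\mathcal G+\mathcal K+v^2 .
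\end{gathered}
$$

We call $\mathcal E$ the *relative energy*. For instance, for a classical solution with $\nu=0$,

$$
\mathcal E=\frac12\int\frac{(\rho-\tilde\rho)^2}{\rho}\,dx+\frac12\|u-\tilde u\|_{-1}^2 .
$$

There are constants $y_0,C>0$ such that, for $|y|\le y_0$,

$$
y\xi\le\mathcal W+\frac{y^2}{2k}(1+C|y|),\qquad
y\tau\le\mathcal G+\frac{ky^2}{2}(1+C|y|),\qquad
|N|\le C(\mathcal W+\mathcal G). \tag{4}
$$

For functions, the first two are Young's inequality for $W$ and its Legendre transform, followed by Taylor's formula. The third follows from $\mathcal W+\mathcal G=\xi\tau$. Indeed, $N=O(\xi^2)$ near $\xi=0$, and elsewhere $|\xi|$ and $|\tau|$ are both bounded below.

By (a), the inequalities pass to generalized solutions. Moreover, $y$ may be any Borel function of $(t,x)$ with $|y|\le y_0$. To see this, take densities with respect to a common dominating measure and apply (a) to a countable dense set of coefficient vectors. In particular $\mathcal W,\mathcal G\ge0$.

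If $\mathcal E(t)\le1$, optimizing in $y$ gives $|\xi|(I)\le C\mathcal W(I)^{1/2}$ for every unit interval $I$. Since $\sum_j\|f\|_{L^\infty(j,j+1)}^2\le C\|f\|_{2/3}^2$, duality yields

$$
\|\sqrt b\,\xi\|_{-2/3}^2\le C_K\int b\,\mathcal W\qquad\text{whenever } b>0,\ |b'|\le Kb. \tag{5}
$$

Let $f_1=A\tilde w_x-\tilde\eta_t$ and $f_2=\tilde\sigma_x-\tilde w_t$. Expand $\xi v$ and $\xi r$, and differentiate the terms containing a reference factor by the Leibniz rule. Using (3) and the identities

$$
\bar G_x-\tilde\eta\bar\sigma_x-\tilde\sigma_x\xi=\mathcal G_x+\tilde\eta_xN,\qquad
\bar W+\bar G-\tilde\eta\bar\sigma-\tilde\sigma\xi=\mathcal W+\mathcal G,
$$

we get

$$
\xi_t=Av_x+f_1,\qquad v_t=(k\xi+N)_x+f_2, \tag{6}
$$

$$
(\xi v)_t=\big(\mathcal G+\tfrac12v^2+\tfrac32\mathcal K-\tfrac12(v^2)_{xx}\big)_x+\tilde\eta_xN+f_1v+f_2\xi, \tag{7}
$$

$$
(\xi r)_t=rAv_x+\kappa+\xi A^{-1}\tau-\mathcal W-\mathcal G+f_1r+\xi A^{-1}\partial_xf_2 . \tag{8}
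$$

By (4), first with the zero reference, $D$ is finite on strips and $\tau$ is a bounded functional on $C([0,T];H^1)$. Cutting off and mollifying, we may therefore test (7) and (8) with functions that are Lipschitz in $t$ and bounded together with their $x$-derivatives. With the zero reference, (7) shows that the momentum equals $P_0$ for a.e. $t$.

## 3. Qualitative study of the traveling wave solutions and their momentum

Regard $G$ as a function $g$ of $\sigma$. Then

$$
g_\sigma=\eta=(1-n\sigma)^{-1/n}-1,\qquad g=\frac{1-\rho^{n-1}}{n-1}-\frac{1-\rho^n}{n}.
$$

By the binomial formula, $g=\frac12\sigma^2+\sum_{j\ge3}g_j\sigma^j$ for $|\sigma|<1/n$, with all $g_j>0$. Hence

$$
h:=\sigma g_\sigma-2g=\sum_{j\ge3}h_j\sigma^j,\qquad h_j>0 .
$$

Since $j^2\le\frac32j(j-1)$ for $j\ge3$, the Cauchy–Schwarz inequality gives

$$
h_\sigma^2\le\tfrac32\,h\,h_{\sigma\sigma},\qquad 0<\sigma<1/n. \tag{9}
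$$

The function $m=(2g/\sigma^2)^{-1/2}$ is analytic on $[0,1/n)$, and $m_\sigma=-m^3h/\sigma^3<0$. It decreases from $1$ to

$$
s_*=\sqrt{\frac{\nu+1}{2(\nu+2)}} .
$$

A solitary wave $\Phi_s=(\eta_s,w_s)(z)$, $z=x-st$, satisfies

$$
Aw_s+s\eta_s=0,\qquad \sigma_s+sw_s=0, \tag{10}
$$

where $\sigma_s=\sigma(\eta_s)$. By reflection it suffices to take $s>0$. With primes denoting $z$-derivatives,

$$
\sigma_s''=\sigma_s-s^2g_\sigma(\sigma_s),\qquad (\sigma_s')^2=\sigma_s^2-2s^2g=2g\,(m^2-s^2). \tag{11}
$$

For $s_*<s<1$, which is the range found in [1, 2], this gives a positive even homoclinic solution decreasing for $z>0$. It depends smoothly on $s$ and decays exponentially with all its derivatives in $z$ and $s$.

Let $E(s)$ and $P(s)$ be the energy and momentum of $\Phi_s$, and let $d(s)=E(s)-sP(s)$. By (10), $\Phi_s$ is a critical point of $E-sP$. Thus

$$
E'(s)=sP'(s),\qquad d'(s)=-P(s).
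$$

Regard $F=-g_\sigma/m_\sigma=g_\sigma(2g)^{3/2}/h$ as a function of $m$. It is analytic on $(s_*,1]$, with $F(1)=0$ and $F_m(1)<0$. From (11),

$$
P(s)=\frac1s\int\eta_s\sigma_s\,dz=\frac2s\int_s^1\frac{F\,m\,dm}{\sqrt{m^2-s^2}}=-\frac2s\int_s^1F_m\sqrt{m^2-s^2}\,dm .
$$

The substitution $m=s+(1-s)y$ shows that $P$ is analytic on $(s_*,1)$. Differentiating,

$$
P'(s)=\frac2{s^2}\int_s^1\frac{F_m\,m^2\,dm}{\sqrt{m^2-s^2}} . \tag{12}
$$

This is negative for $s$ near $1$. If $\nu=0$, then $m=(1+\rho)/2$ and $F=4(1-m)$, so it is negative for all $s$.

Suppose now that $n\ge3$. As a function of $\rho$,

$$
F=\frac{(2g)^{3/2}}{\sigma-2g\rho/(1-\rho)}
$$

is $C^1$ up to $\rho=0$ and has positive derivative there. Also $m^2-s_*^2\le C\rho^{n-1}$. Taking $\rho$ as the variable in (12), we obtain

$$
P'(s)\ge c\int_{\rho_{\min}}^{\rho_1}\rho^{-(n-1)/2}d\rho-C
$$

for $s$ near $s_*$. Here $\rho_1>0$ is fixed, and the minimal density $\rho_{\min}$ of the wave tends to zero as $s\to s_*$. We collect these facts.

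**Statement 2.** *The function $P(s)$ is analytic and nonconstant on $(s_*,1)$, and $P'<0$ near $s=1$. If $\nu=0$, then $P'<0$ on the whole interval. If $\nu\ge1$, then $P'>0$ near $s_*$.*

## 4. Spectral properties of the stationary solutions

Throughout this section $s=s_0\in(s_*,1)$ is fixed, $\Phi=\Phi_{s_0}$, and $k=1/g_{\sigma\sigma}(\sigma_s)$. The linearization of (2) in the moving frame is

$$
\mathbb LU=\partial_z\,(Av+s\xi,\ k\xi+sv),\qquad U=(\xi,v).
$$

By (10), $\mathbb L\Phi'=0$ and $\mathbb L\partial_s\Phi=-\Phi'$.

The Schrödinger operator $L=A-s^2/k$ has essential spectrum $[1-s^2,\infty)$. It satisfies $L\sigma_s'=0$ and $L\partial_s\sigma_s=2s\eta_s$. Since $\sigma_s'$ has one zero, $L$ has exactly one negative eigenvalue, with a positive even eigenfunction $\psi$. Hence

$$
\langle L\pi,\pi\rangle\ge c\|\pi\|_1^2\qquad\text{for }\pi\perp\psi,\ \sigma_s'. \tag{13}
$$

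Pairing $L\partial_s\sigma_s=2s\eta_s$ with $\psi$ gives $\langle\partial_s\sigma_s,\psi\rangle<0$. Put $\chi_1=A^{-1}\sigma_s'$ and $\chi_2=A^{-1}\psi$. From $A^{-1}\eta_s=s^{-2}\sigma_s$ and parity,

$$
\langle\eta_s',\chi_1\rangle>0,\qquad \langle\partial_s\eta_s,\chi_2\rangle<0,\qquad \langle\eta_s',\chi_2\rangle=\langle\partial_s\eta_s,\chi_1\rangle=0. \tag{14}
$$

Let us find all solutions $U\in H^{-2/3}\times H^1$ of

$$
\lambda U=\mathbb LU+a_1\Phi'+a_2\partial_s\Phi,\qquad \lambda\in i\mathbb R,\quad a\in\mathbb C^2. \tag{15}
$$

Set $p=k\xi+sv$ and $q=Av+s\xi$.

Suppose first that $\lambda=0$. Then $(q,p)'=-a_1\Phi'-a_2\partial_s\Phi$. As $p,q\in H^{-1}$, their limits at $\pm\infty$ vanish, so $a_2\int\partial_s\Phi=0$. But (10) gives $\int(\partial_sw_s+s\partial_s\eta_s)=-\int\eta_s\ne0$. Hence $a_2=0$ and $(q,p)=-a_1\Phi$.

The pair $U-a_1\partial_s\Phi$ therefore has $p=q=0$. Its second component lies in $\ker L$, so the pair is a multiple of $\Phi'$.

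Now let $\lambda\ne0$. Subtracting from $U$ a combination of $\Phi'$ and $\partial_s\Phi$, we may assume $a=0$. Then $p'=\lambda v$ and $q'=\lambda\xi$. Together with $\xi=(p-sv)/k$ and $v=A^{-1}(q-s\xi)$, this shows that $U$ belongs to every Sobolev space. Moreover,

$$
\lambda p=kq'+sp',\qquad \lambda q=Ap'+sq'. \tag{16}
$$

The functions $\mu=-\sigma_s'/\sigma_s$ and $e=\eta_s/\sigma_s$ are bounded with all their derivatives. They satisfy

$$
\mu'=\mu^2-1+s^2e,\qquad ke'=\mu(ke-1). \tag{17}
$$

Multiply the first equation in (16) by $se'\bar p+\mu\bar q$ and the second by $\mu\bar p$, where bars now denote complex conjugates. Add, integrate and take the real part. The left side is purely imaginary, so integration by parts gives

$$
0=\int\Big[\tfrac12(\mu k)'|q|^2+\tfrac32\mu'|p'|^2+s\,\mathrm{Re}\,\bar q\big(ke'p'+(\mu+ke')'p\big)+\tfrac12(\mu-\mu''+s^2e')'|p|^2\Big]dz .
$$

By (17), $\mu+ke'=\mu ke$ and

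$$
\mu-\mu''+s^2e'=\mu-2\mu\mu'=s^2(\mu ke^2-kee')-3\mu\mu'+\mu^3 .
$$

In terms of $p_1=p'+\mu p$ and $q_1=q+sep$, the identity therefore reads

$$
0=\int\Big[\tfrac12(\mu k)'|q_1|^2+ske'\,\mathrm{Re}(\bar q_1p_1)+\tfrac32\mu'|p_1|^2\Big]dz. \tag{18}
$$

To verify this, expand (18) and integrate the terms with $\mathrm{Re}(\bar pp')$ by parts.

From (11) and (17), with $h$ evaluated at $\sigma_s$,

$$
\mu'=s^2h/\sigma_s^2>0,\qquad e'=-\mu h_\sigma/\sigma_s,\qquad k'=k^2\mu h_{\sigma\sigma}.
$$

Hence (9) implies

$$
3(\mu k)'\mu'-(ske')^2=3k(\mu')^2+\frac{s^2k^2\mu^2}{\sigma_s^2}\big(3hh_{\sigma\sigma}-h_\sigma^2\big)>0 .
$$

The integrand of (18) is thus positive definite at every point, and $p_1=q_1=0$. This means that $(q,p)$ is a multiple of $\Phi$, so $U$ is a multiple of $\Phi'$. Taking (14) into account, we arrive at the following.

**Statement 3.** *Every solution $U\in H^{-2/3}\times H^1$ of (15) lies in the span of $\Phi'$ and $\partial_s\Phi$. It vanishes if $\langle\xi,\chi_1\rangle=\langle\xi,\chi_2\rangle=0$. In particular, $\mathbb L$ has no nonzero imaginary eigenvalues.*

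We need a quantitative version. Let $\omega=\operatorname{sech}\alpha z$. Here $0<\alpha\le1/2$ is so small that $\Phi_s$, $\chi_1$, $\chi_2$ and all the derivatives of them used below are $O(\omega^2)$, uniformly for $s$ near $s_0$. For $B\ge2/\alpha$ put $b_B=\operatorname{sech}(z/B)$ and

$$
\ell(U)^2=\|\sqrt\omega\,\xi\|_{-1}^2+\|\sqrt\omega\,v\|_0^2,\qquad
\|U\|_{(B)}^2=\|\sqrt{b_B}\,\xi\|_{-2/3}^2+\|\sqrt{b_B}\,v\|_1^2 .
$$

Given $\delta_1>0$, consider the inequality

$$
\ell(U)\le\delta_1\big(\|U\|_{(B)}+|a|\big)+\frac{B}{1+|\lambda|}\,\|b_BR\|_{-3},\qquad R=\lambda U-\mathbb LU-a_1\Phi'-a_2\partial_s\Phi. \tag{19}
$$

Suppose it fails for some $B_j\to\infty$, $\lambda_j\in i\mathbb R$, $a^{(j)}$ and $U_j$ with $\xi_j\perp\chi_1,\chi_2$. Normalize $\ell(U_j)=1$. Then $\|U_j\|_{(B_j)}+|a^{(j)}|\le1/\delta_1$, and $R_j/(1+|\lambda_j|)\to0$ in distributions.

Along a subsequence, $a^{(j)}$ converges and $\sqrt{b_{B_j}}\,U_j\rightharpoonup U$ in $H^{-2/3}\times H^1$. The multipliers $\sqrt{\omega/b_{B_j}}$, acting from this space to $H^{-1}\times L^2$, converge in norm to the compact multiplier $\sqrt\omega$. Therefore $\ell(U_j-U)\to0$, so $\ell(U)=1$ and $\xi\perp\chi_1,\chi_2$.

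If $\lambda_j$ is unbounded, dividing $R_j$ by $\lambda_j$ gives $U=0$. Otherwise $U$ solves (15), and $U=0$ by Statement 3. Both cases are contradictory, which proves the next assertion.

**Statement 4.** *For every $\delta_1>0$ and all sufficiently large $B$, inequality (19) holds for all $\lambda\in i\mathbb R$, $a\in\mathbb C^2$ and $U\in H^{-2/3}\times H^1$ with $\xi\perp\chi_1,\chi_2$.*

## 5. Nonlinear stability and the dynamical behavior of solitary wave solutions

Fix $s_*<s_0<\theta<1$. The constants $c,C$ depend only on $\nu,s_0,\theta$. Consider a generalized solution whose data have relative energy $\delta^2\le1$ with respect to $\Phi_{s_0}$, and put

$$
\operatorname{dist}(t)=\inf_{X\in\mathbb R}\|\eta(t)-\eta_{s_0}(\cdot-X)\|_{-1}.
$$

This function is continuous, and $\operatorname{dist}(0)\le C\delta$ by (5).

**The energy bound.** While $\operatorname{dist}(t)$ is small, (14) and the implicit function theorem provide $s(t)$ and $X(t)$ such that, for the reference state $\Phi_{s(t)}(z)$ with $z=x-X(t)$,

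$$
\langle\xi,\chi_1\rangle=\langle\xi,\chi_2\rangle=0,\qquad |s-s_0|+\|\xi\|_{-1}\le C\operatorname{dist}(t). \tag{20}
$$

Here $\chi_j$ and $\omega$ are functions of $z$. Since $\eta$ is Lipschitz in $t$ with values in $H^{-2}$, the functions $s$ and $X$ are Lipschitz. The residual in (6) is

$$
(f_1,f_2)=a_1\Phi_s'+a_2\partial_s\Phi_s,\qquad a=(\dot X-s,\,-\dot s).
$$

Put $\Pi=\int\xi v$. Conservation of momentum, condition (c) and (10) give, for a.e. $t$,

$$
P_0=P(s)-\int(\tilde w\xi+\tilde\eta v)-\Pi,\qquad
E_0\ge E(s)-s\int(\tilde w\xi+\tilde\eta v)+\mathcal E. \tag{21}
$$

Hence $\mathcal E+s\Pi\le E_0-sP_0-d(s)$.

The function $\pi=-sA^{-1}\xi$ is small in $H^1$ and orthogonal to $\psi$ and $\sigma_{s_0}'$. Apply the first inequality in (4) with $y=-s\pi$, and note that $-s\int\pi\xi=\|\pi\|_1^2$. By (13),

$$
\int\mathcal W\ge\tfrac12\|\pi\|_1^2+\tfrac12\langle L\pi,\pi\rangle-C\big(|s-s_0|+\|\pi\|_1\big)\|\pi\|_1^2\ge\big(\tfrac12+c\big)\|\pi\|_1^2 .
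$$

Thus $s|\Pi|\le\|\pi\|_1\|v\|_1\le(1+2c)^{-1/2}\mathcal E$.

Expanding the data about $\Phi_{s_0}$ in the same way gives $|P_0-P(s_0)|\le C\delta$ and $E_0-s_0P_0-d(s_0)\le C\delta^2$. Since $d'=-P$, we conclude that

$$
c\,\mathcal E(t)+\int_{s_0}^{s(t)}\big(P(s_0)-P(y)\big)\,dy\le C\delta^2+C\delta|s(t)-s_0|. \tag{22}
$$

From here until Theorem 5 we assume, for a small $\varepsilon$, that

$$
\delta\le\varepsilon,\qquad \operatorname{dist}(t)\le\varepsilon\quad\text{for all }t\ge0. \tag{23}
$$

Then $\mathcal E\le C\varepsilon^2$ and $\|\xi\|_{-2/3}+\|v\|_1\le C\varepsilon$. The latter bound also holds for the initial values.

Write $U=(\xi,v)$ as a function of $(t,z)$, and let $\ell=\ell(U(t))$. Differentiating the orthogonality conditions gives $\langle f_1,\chi_j\rangle=\langle v,A\chi_j'\rangle+\dot X\langle\xi,\chi_j'\rangle$. By (14) and (5),

$$
|a|^2\le C\ell^2\le C\int\omega(\mathcal W+v^2)\le C\varepsilon^2. \tag{24}
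$$

**Two integral relations.** Let $Y(t)$ be Lipschitz with $|\dot Y|\le\theta$. The choice $Y=X$ is allowed when $\varepsilon$ is small. Let $\phi$ be a smooth bounded function whose derivative $b=\phi'$ satisfies

$$
0<b\le K,\qquad |b'|+|b''|\le Kb,\qquad b(x)\le K\exp(|x-y|/2)\,b(y). \tag{25}
$$

We evaluate $\phi$ and $b$ at $x-Y(t)$. Double integrals are over $[0,T]\times\mathbb R$, for a.e. $T$. Testing (7) with $\phi$ gives

$$
\iint\Big[b\big(\mathcal G+\tfrac12v^2+\tfrac32\mathcal K+\dot Y\xi v\big)-\tfrac12b''v^2\Big]
=-\Big[\int\phi\,\xi v\Big]_0^T+\iint\phi\,(\tilde\eta_xN+f_1v+f_2\xi). \tag{26}
$$

The left side does not control $\mathcal W$, because $G$ stays bounded as $\rho\to0$. We therefore test (8) with $b$. Writing $\zeta=A^{-1}(b\xi)$, we get

$$
\iint b(\mathcal W+\mathcal G)=-\Big[\int b\,\xi r\Big]_0^T+\iint\Big[b\mathcal K-v_x(2b'r_x+b''r)+\zeta\tau-\dot Yb'\xi r+bf_1r+b\xi A^{-1}\partial_xf_2\Big].
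$$

The kernel of $A^{-1}$ is $\frac12\exp(-|x|)$, and $r_x=A^{-1}v-v$. So (25) implies

$$
|\zeta|\le C_K\varepsilon b,\qquad \int\frac{\zeta^2}{b}\le C_K\|\sqrt b\,\xi\|_{-1}^2,\qquad \int b(r^2+r_x^2)\le C_K\int bv^2 .
$$

Let $\Lambda\ge1$, and let $\varepsilon$ be small in terms of $K$. Then (4) with $y=\zeta/(\Lambda b)$ gives $\zeta\tau\le\Lambda b\mathcal G+C\zeta^2/(\Lambda b)$. The other terms are estimated by the Cauchy–Schwarz inequality, pairing $\sqrt b\,\xi\in H^{-1}$ with $H^1$. The result is

$$
\iint b\mathcal W\le\iint b(2\mathcal K+\Lambda\mathcal G)+C_K\varepsilon^2+C_K\int_0^T\Big(\frac1\Lambda\|\sqrt b\,\xi\|_{-1}^2+\Lambda\|\sqrt b\,v\|_0^2+\Lambda\ell^2\Big)dt. \tag{27}
$$

**The estimate near the wave.** Put $I(T)=\int_0^T\ell^2dt$. Take $Y=X$ and $\phi=\exp\big(M\int_0^z\omega\big)$. Then $b=M\omega\phi$ satisfies (25) with $K=K(M)$. By (4) and duality,

$$
|\phi\tilde\eta_xN|\le\frac CM\,b(\mathcal W+\mathcal G),\qquad \Big|\int b\,\xi v\Big|\le\frac12\int bv_x^2+C_M\ell^2 .
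$$

Hence (24), (26) and (27) with $\Lambda=1$ give

$$
\iint b(\mathcal G+\mathcal K)\le\frac CM\iint b(\mathcal W+\mathcal G)+C_M(\varepsilon^2+I),
$$

$$
\iint b\mathcal W\le2\iint b(\mathcal G+\mathcal K)+C_M(\varepsilon^2+I).
$$

All these integrals are finite. Fixing $M$ large, we obtain

$$
\iint\omega D\le C(\varepsilon^2+I). \tag{28}
$$

**The estimate on a large scale.** Now let $Y$ be arbitrary, $b=b_B$ and $\phi(0)=0$. Then (25) holds with $K=1$, and $|b''|\le b/B^2$. Also $|\phi|\le\min(2B,|x-Y|)$.

Write $\xi=(\tau-N)/k$ and use (4) with $y=\pm v/k$. Since $1/k\le1+C\omega$,

$$
|\xi v|\le\mathcal G+\tfrac12v^2+C\varepsilon D+C\omega v^2 .
$$

Put $\Theta=1+\sup|\phi|\omega$. Because $|\dot Y|\le\theta<1$, relation (26) yields, for large $B$,

$$
\iint b(\mathcal G+\mathcal K+v^2)\le C\Big(B\varepsilon^2+\varepsilon\iint bD+\Theta\iint\omega D\Big).
$$

In (27), fix $\Lambda$ so large that, by (5), the term with $1/\Lambda$ is absorbed on the left. Combining the two estimates and taking $\varepsilon$ small, we find

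$$
\iint b_B(x-Y)\,D\le C\Big(B\varepsilon^2+\Theta\iint\omega D\Big), \tag{29}
$$

with $C$ independent of $B$. We always have $\Theta\le3B$, while $\Theta\le C$ if $Y=X$. With (28), this gives

$$
Z(T):=\iint b_B(z)D\le C\big(B\varepsilon^2+I(T)\big). \tag{30}
$$

**Closing the estimates.** Let $\mathbb L$, $\Phi$ and $k_0$ correspond to $s_0$. In the variables $(t,z)$, system (6) reads

$$
U_t=\mathbb LU+a_1\Phi'+a_2\partial_s\Phi+S+(0,N_z),
$$

where

$$
S=\partial_z\big[(\dot X-s_0)U+(0,(k-k_0)\xi)\big]+a_1(\Phi_s'-\Phi')+a_2(\partial_s\Phi_s-\partial_s\Phi).
$$

By (4), (5), (20) and (24), with constants independent of $B$,

$$
\int_0^T\big(\|U\|_{(B)}^2+|a|^2\big)dt\le CZ,\qquad \int_0^T\|b_BS\|_{-3}^2dt\le C\varepsilon^2Z,\qquad \iint b_B|N|\le CZ .
$$

For $\lambda\in i\mathbb R$ put $\hat U=\int_0^T\exp(-\lambda t)U\,dt$, and define $\hat a,\hat S,\hat N$ in the same way. Statement 4 applies to $\hat U$ and $\hat a$, with

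$$
R=\hat S+(0,\hat N_z)+U(0)-\exp(-\lambda T)U(T).
$$

Thus $\|b_BR\|_{-3}\le\|b_B\hat S\|_{-3}+CZ+C\varepsilon$. Square (19) and integrate over $\lambda$. Plancherel's theorem and the integrability of $(1+|\lambda|)^{-2}$ give

$$
I\le C\delta_1^2Z+CB^2\big(\varepsilon^2Z+Z^2+\varepsilon^2\big).
$$

Insert (30). Choose first $\delta_1$ small, then $B$ large according to Statement 4, and then $\varepsilon$ small. We arrive at $I(T)\le C\big(\varepsilon^2+I(T)^2\big)$.

Since $I$ is continuous and $I(0)=0$, it follows that $I(\infty)\le C\varepsilon^2$. With $B$ now fixed, (28) and (29) give

$$
\int_0^\infty\!\!\int b_B(x-Y(t))\,D\le C\varepsilon^2 \tag{31}
$$

for every path with $|\dot Y|\le\theta$.

**Convergence.** Let $\varphi\in C_c^\infty(\mathbb R)$. By (31), the function $t\mapsto\int v\,\varphi(x-Y(t))\,dx$ is square integrable. By (4)–(6), (24) and (31), its variation over $[t,t+1]$ tends to zero. Hence the function itself tends to zero. The same argument applies to $\xi$.

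As $(\xi,v)$ is bounded in $H^{-2/3}\times H^1$, we obtain

$$
(\xi,v)(t,Y(t)+\cdot)\to0\quad\text{in }H^{-1}_{loc}\times L^\infty_{loc}. \tag{32}
$$

In particular, $\ell(t)\to0$, and $a(t)\to0$ outside a null set of times.

Let $\theta'<\theta$. Any sequence $(t_j,x_j)$ with $t_j\to\infty$ and $|x_j|\le\theta't_j$ has a sufficiently sparse subsequence lying on a path with $|\dot Y|\le\theta$. So (32) implies $\sup_{|x|\le\theta't}|v|\to0$.

Finally, (7) integrated in $x$, together with (24) and (31), shows that $\Pi$ has finite total variation. By (21), $P(s(t))$ converges. The limit points of the continuous function $s(t)$ thus form an interval on which $P$ is constant. By Statement 2 this interval is a single point. We have proved the following result.

**Theorem 5.** *Let $\nu>-1$ and $s_*<s_0<\theta<1$. There are $\varepsilon_0,C>0$ with the following property. If a generalized solution satisfies (23) with $\varepsilon\le\varepsilon_0$, then there are Lipschitz functions $s(t),X(t)$ and a velocity $s_+$, with $|s_+-s_0|\le C\varepsilon$, such that:*

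1. *$s(t)\to s_+$ and $\operatorname{ess\,lim}\dot X(t)=s_+$ as $t\to\infty$.*
2. *$\eta(t,X(t)+\cdot)\to\eta_{s_+}$ in $H^{-1}_{loc}$, and for every $\theta'<\theta$,*
$$\sup_{|x|\le\theta't}|w(t,x)-w_{s_+}(x-X(t))|\to0 .$$
3. *For the reference state $\Phi_{s(t)}(x-X(t))$ and every Lipschitz path with $|\dot Y|\le\theta$,*
$$\operatorname*{ess\,sup}_{t\ge0}\mathcal E(t)+\int_0^\infty\!\!\int_{|x-Y(t)|\le1}D\le C\varepsilon^2 .$$

It remains to decide when small perturbations satisfy (23).

**Stability.** Suppose that $P$ is strictly decreasing near $s_0$. Then the integral in (22) is positive for $s(t)\ne s_0$. As long as $\operatorname{dist}(t)$ stays below a fixed small number, (22) forces $|s(t)-s_0|$ and $\mathcal E(t)$ to be $o(1)$ as $\delta\to0$, uniformly in $t$.

By (5), $\operatorname{dist}(t)=o(1)$ as well, so by continuity these bounds hold for all time. Replacing the reference $\Phi_{s(t)}(z)$ by $\Phi_{s_0}(z)$ changes $\mathcal E$ by $O(|s(t)-s_0|)$. This is orbital stability.

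**Instability.** Suppose that $P$ is not strictly decreasing in any neighborhood of $s_0$. By analyticity, $P$ is monotone on a short interval on each side of $s_0$, and $P'>0$ in the interior $J$ of at least one of them.

Let $\Psi=(s_0\psi/k_0,\,-\psi)$. At $\Phi_{s_0}$, the second derivative of $E-s_0P$ along $\Psi$ is $\langle L\psi,\psi\rangle<0$. The first derivative of $P$ along $\Psi$ is $\int(\sigma_{s_0}/k_0+\eta_{s_0})\psi>0$.

So for $s_1\in J$ near $s_0$ there is $y=O(|s_1-s_0|)$ such that the data $\Phi_{s_1}+y\Psi$ have $P_0=P(s_0)$. Since $\Phi_{s_1}$ is a critical point of $E-s_1P$, concavity along $\Psi$ gives $E_0-s_1P_0\le d(s_1)$. Therefore

$$
E_0\le E(s_0)+\int_{s_0}^{s_1}\big(P(s_0)-P(s)\big)\,ds<E(s_0). \tag{33}
$$

Assume that a generalized solution with these data satisfies (23) for a fixed small $\varepsilon$. Then $\ell\to0$ and $s(t)\to s_+$, and (21) gives $\Pi\to P(s_+)-P(s_0)$. Inequality (4) with $y=\pm v$ gives $|\Pi|\le(1+C\varepsilon)\mathcal E+C\ell^2$. Passing to the limit in (21), we find

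$$
E_0\ge E(s_+)+(1+C\varepsilon)^{-1}|P(s_+)-P(s_0)| .
$$

On the other hand, $E'=sP'$, and $P$ is monotone between $s_0$ and $s_+$. Hence $|E(s_+)-E(s_0)|\le\theta|P(s_+)-P(s_0)|$. If $\theta(1+C\varepsilon)\le1$, we get $E_0\ge E(s_0)$, contrary to (33).

Together with Statement 2, this completes the proof of the main theorem.

**Theorem 6.** *Let $\nu>-1$ and $s_*<s_0<1$.*

*(i) Suppose that $P(s)$ is strictly decreasing in a neighborhood of $s_0$. Then $\Phi_{s_0}$ is orbitally and asymptotically stable. Precisely, for every $\varepsilon>0$ there is $\delta_0>0$ such that, when $\delta\le\delta_0$, every generalized solution satisfies (23) and has relative energy at most $\varepsilon^2$ with respect to a translate of $\Phi_{s_0}$ for a.e. $t\ge0$. For $\varepsilon\le\varepsilon_0$, all conclusions of Theorem 5 hold.*

*(ii) Otherwise $\Phi_{s_0}$ is unstable. There are $\varepsilon_1>0$ and smooth data arbitrarily close to $\Phi_{s_0}$ in every Sobolev norm such that each generalized solution with these data has $\operatorname{dist}(t)>\varepsilon_1$ at some time.*

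*Case (i) holds for all waves when $\nu=0$, and for all $s_0$ near $1$ for any $\nu$. Case (ii) holds for $\nu\ge1$ and $s_0$ near $s_*$.*

**Remark 1.** By Theorem 1, a classical solution is the restriction of a generalized one. The bounds of Theorem 6(i) therefore hold throughout its lifespan, and the convergence statements hold if it is global.

## 6. Conclusions and discussion

We have shown that the nonlinear stability of a wave of rarefaction is decided by the quadrature (12), and that every orbitally stable wave is asymptotically stable. In the case $\nu=0$ examined numerically in [1], this applies to the entire range

$$
\tfrac14\beta R_1^3<s^2<\beta R_1^3
$$

in the original units. The range includes waves whose minimal density is arbitrarily small.

The theorems also give a rigorous form of the recovery of shape observed in [1]. A stable wave of any depth may meet an arbitrary disturbance of small energy, for example a shallow solitary wave moving in either direction. Afterwards it converges locally to an exact solitary wave of nearby velocity.

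Some questions remain open. We have not proved that generalized solutions are unique or that smooth solutions stay smooth. The stability theorems avoid these issues by applying to every generalized solution, and part 3 of Theorem 5 shows that any oscillations or concentrations near the wave die out in the time-integrated sense. We obtain no rate of convergence, and collisions of two deep waves are not covered.

## Appendix 1

Here we prove the existence part of Theorem 1. In this appendix $\delta\in(0,1)$ is a regularization parameter.

For $\eta\in\mathbb R$ define $y>-1$ by $\eta=y+\delta\sigma(y)$, and put $\sigma_\delta(\eta)=\sigma(y)+\delta\eta$. Then $\delta\le d\sigma_\delta/d\eta\le2/\delta$. The corresponding functions $W_\delta=\int_0^\eta\sigma_\delta$ and $G_\delta=\eta\sigma_\delta-W_\delta$ satisfy

$$
W_\delta(\eta)-W(y)=G_\delta(\eta)-G(y)=\tfrac\delta2\big(\sigma(y)^2+\eta^2\big). \tag{34}
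$$

By convexity, $W_\delta(\eta)\le W(\eta)+\delta\eta^2/2$ for $\eta>-1$.

Let $Q$ be the Fourier projection onto frequencies of modulus at most $\Omega$. Consider

$$
\eta_t=Aw_x+\delta^2\eta_{xx},\qquad w_t=Q\sigma_\delta(\eta)_x,\qquad (\eta,w)|_{t=0}=Q\big(\min(\eta_0,\delta^{-1/2}),\,w_0\big).
$$

This is a globally Lipschitz ODE in $QL^2\times QL^2$, so it has a global solution.

We have $\delta\eta^2\le C\delta^{1/2}W(\eta)$ for $-1<\eta\le\delta^{-1/2}$. Hence we can choose $\Omega\ge\delta^{-5}$ so that the data converge in $H^{-1}\times H^1$ and their regularized energy is at most $E_0+o(1)$. The energy identity gives

$$
\int W_\delta(\eta(t))+\tfrac12\|w(t)\|_1^2+\delta^3\int_0^t\|\eta_x\|_0^2\,dt\le E_0+o(1).
$$

By (34), $\eta-y$ and $\sigma_\delta(\eta)-\sigma(y)$ are $O(\delta^{1/2})$ in $L^\infty L^2$. Also $\eta$ is bounded in $L^\infty(L^1+L^2)$, and therefore in $L^\infty H^{-2/3}$.

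On a finite time interval,

$$
\|\delta^2\eta_{xx}\|_{L^2H^{-1}}\le C\delta^{1/2},\qquad \|(1-Q)\sigma_\delta\|_{L^2L^2}\le C\delta^{5/2},\qquad \|\eta\|_{L^2H^1}\le C\delta^{-3/2}.
$$

Thus (3) holds for $\sigma_\delta,W_\delta,G_\delta$ and $\kappa=0$, up to errors that tend to zero. Indeed, in the last two laws the viscous error is paired with $w$ or $A^{-1}w_x$, and the projection error with $\eta$ or $\eta_x$.

We next bound $G_\delta$. Integrating the equipartition law over $[0,T]\times\mathbb R$, with $\zeta=A^{-1}\eta$, gives

$$
\iint G_\delta\le C_T+\iint\sigma_\delta\zeta .
$$

The function $\zeta$ is bounded in $H^1$, and $\zeta-A^{-1}y\to0$ uniformly. By Jensen's inequality, $W(A^{-1}y)\le A^{-1}W(y)\le C$. So, for some fixed $\vartheta<1$ and all small $\delta$, the values of $\zeta/\vartheta$ lie in a compact subset of $(-1,\infty)$. Young's inequality then yields

$$
\sigma_\delta\zeta\le\vartheta G_\delta+\vartheta W_\delta(\zeta/\vartheta)\le\vartheta G_\delta+C\zeta^2 .
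$$

Hence $\iint G_\delta\le C_T$. As $|\sigma|\le C(1+G)$, the functions $\sigma_\delta$ are bounded in $L^1((0,T)\times I)$, uniformly over unit intervals $I$.

By the Arzelà–Ascoli theorem, a subsequence of $\eta$ converges in $C([0,T];H^{-1}_{loc})$ for every $T$. For $w$ we use [17, Corollary 4]: for a bounded interval $I$, a family bounded in $L^2H^1(I)$ with time derivatives bounded in $L^1H^{-2}(I)$ is relatively compact in $L^2L^2(I)$. So $w$ converges in $L^2_{loc}$ and weakly-$*$ in $L^\infty H^1$, and $r=A^{-1}w_x$ converges in $L^2H^1_{loc}$.

Define $\bar\sigma$, $\bar W$, $\bar G$ and $w_x^2+\kappa$ as the weak-$*$ limits of $\sigma_\delta$, $W_\delta$, $G_\delta$ and the approximate $w_x^2$. Condition (a) follows from (34). Condition (c), the inequality $\kappa\ge0$ and the finiteness of $\bar G$ on strips follow from lower semicontinuity.

To obtain (b), let $\varphi$ be a test function. The products $\eta w$ and $\eta r$ converge by the $H^{-1}$–$H^1$ pairing. In

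$$
\langle rAw_x,\varphi\rangle=\iint\big(\varphi w_x^2-2\varphi_xw_xr_x-\varphi_{xx}w_xr\big)
$$

only the first term produces a defect, namely $\kappa$. Finally, $\exp(|x|)A^{-1}(\varphi\eta)$ converges uniformly, so $\iint\sigma_\delta A^{-1}(\varphi\eta)$ has the required limit.

The limit $\eta$ is bounded in $H^{-2/3}$ and Lipschitz in $H^{-2}$, hence continuous in $H^{-1}$. This completes the construction.

## Appendix 2

Here we prove the second part of Theorem 1. Take the classical solution as the reference state. Then $f_1=f_2=0$, its energy is $E_0$, and $\tilde\eta_t=A\tilde w_x$ is bounded. By (6),

$$
\frac d{dt}\int(\tilde\sigma\xi+vA\tilde w)=-\int\tilde\eta_tN .
$$

Condition (c) and (4) therefore give, for a.e. $t$,

$$
\mathcal E(t)\le-\int(\tilde\sigma\xi+vA\tilde w)\le C\int_0^t\!\!\int(\mathcal W+\mathcal G). \tag{35}
$$

Integrating (8), we have

$$
\int_0^t\!\!\int(\mathcal W+\mathcal G)=-\int\xi r\,\Big|_t+\int_0^t\!\!\int\big(\mathcal K+\tau A^{-1}\xi\big). \tag{36}
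$$

Let $t_0$ be the largest time such that $\mathcal E=0$ a.e. on $[0,t_0]$, and suppose $t_0<T$. For $t_1>t_0$ close to $t_0$, let $\mathcal M=\operatorname{ess\,sup}_{[0,t_1]}\mathcal E$, which is finite.

On $[0,t_1]$, the equation $\xi_t=Av_x$ gives $\|\xi\|_{-2}\le C(t_1-t_0)\mathcal M^{1/2}$. By continuity in $H^{-1}$, the function $A^{-1}\xi$ is uniformly small there, so (4) yields

$$
\tau A^{-1}\xi\le\tfrac12\mathcal G+C(A^{-1}\xi)^2 .
$$

Also $|\int\xi r|\le\|\xi\|_{-2}\|v\|_1$. Now (35) and (36) imply $\mathcal M\le C(t_1-t_0)\mathcal M$. Hence $\mathcal M=0$ when $t_1-t_0$ is small, contradicting the choice of $t_0$.

Thus $\xi$, $v$, $\mathcal W$ and $\kappa$ vanish for $t<T$. By (36) and (4), so do $\mathcal G$ and $\tau$.

## References

1. V. Vladimirov, C. Mączka, A. Sergyeyev, S. Skurativskyi, Stability and dynamical features of solitary wave solutions for a hydrodynamic-type system taking into account non-local effects, arXiv:1207.6198.
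2. V. Vladimirov, S. Skurativskyi, On the spectral stability of soliton-like solutions to a non-local hydrodynamic-type model, Commun. Nonlinear Sci. Numer. Simul., doi:10.1016/j.cnsns.2019.104998; arXiv:1807.08494.
3. V. Vladimirov, S. Skurativskyi, Soliton-like solutions supported by refined hydrodynamic-type model of an elastic medium with soft inclusions, Nonlinear Anal. Model. Control 29 (2024), 606–624.
4. R. Pego, M. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164 (1994), 305–349.
5. Y. Martel, F. Merle, Asymptotic stability of solitons of the gKdV equations with general nonlinearity, Math. Ann. 341 (2008), 391–427.
6. F. Béthuel, P. Gravejat, D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross–Pitaevskii equation, arXiv:1212.5027.
7. C. Maulén, C. Muñoz, On asymptotic stability of stable Good Boussinesq solitary waves, arXiv:2501.13649.
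8. J. Bae, S. Cuccagna, D. Del Santo, M. Maeda, The asymptotic stability of the stable solitons of the generalized good Boussinesq equation, arXiv:2610.25939.
9. J. Bae, S. Cuccagna, M. Maeda, Conditional asymptotic stability of solitary waves of the Euler–Poisson system on the line, arXiv:2603.05334.
10. M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, J. Funct. Anal. 74 (1987), 160–197.
11. Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. 38 (2006), 759–781.
12. M. Kowalczyk, Y. Martel, C. Muñoz, H. Van Den Bosch, A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models, Ann. PDE 7 (2021).
13. S. Doi, On the Cauchy problem for Schrödinger type equations and the regularity of solutions, J. Math. Kyoto Univ. 34 (1994), 319–328.
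14. A. Comech, D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, Comm. Pure Appl. Math. 56 (2003), 1565–1607.
15. S. Demoulini, D. Stuart, A. Tzavaras, Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, arXiv:1109.6686.
16. Y. Brenier, C. De Lellis, L. Székelyhidi, Weak-strong uniqueness for measure-valued solutions, Comm. Math. Phys. 305 (2011), 351–361.
17. J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65–96.
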